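\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp stability in Szarek's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szarek's inequality states that if $a\in\R^n$ is a unit vector and $\e_1,\ldots,\e_n$ are independent random signs, then $\E|\sum_j a_j\e_j|\ge 1/\sqrt2$. Let $\tau(a)$ be the Euclidean distance from $a$ to the set of vectors for which equality holds. We prove that
$$
\E\Big|\sum_{j=1}^n a_j\e_j\Big|\ge \frac1{\sqrt2}+\frac{3/4-1/\sqrt2}{\sqrt{2-\sqrt2}}\cdot\tau(a).
$$
This gives the optimal constant in the robust Khintchine inequality of De, Diakonikolas and Servedio, and confirms a conjecture of Fang and Wang. More generally, we find all dimension-free lower bounds that are convex functions of $\tau(a)$. These results follow from a strengthening of Haagerup's estimate in which the largest coefficient is replaced by the average of the two largest. The strengthened estimate gives the exact minimum, and all the minimizers, at infinitely many values of $\tau(a)$.
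\end{abstract}

\section{Introduction}

We study how fast the first absolute moment of a Rademacher sum must grow as its coefficients move away from the minimizers. Let $\e_1,\e_2,\ldots$ be independent and uniformly distributed on $\{-1,1\}$. For $n\ge2$ and $a\in S^{n-1}$ write
$$
K(a):=\E\Big|\sum_{j=1}^n a_j\e_j\Big|.
$$
Szarek~\cite{Sza76} proved that $K(a)\ge1/\sqrt2$ (see \cite{Haa81,LO94} for other proofs and extensions). Equality holds exactly at the vectors $(\pm e_i\pm e_j)/\sqrt2$ with $i\ne j$. Let $\tau(a)$ be the Euclidean distance from $a$ to this set. Neither $K$ nor $\tau$ changes when the coordinates are permuted or their signs are changed, so we assume throughout that
$$
a_1\ge a_2\ge\cdots\ge a_n\ge0.
$$
With this convention,
\begin{equation}\label{eq:tau}
\tau(a)^2=2-\sqrt2\,(a_1+a_2).
\end{equation}

De, Diakonikolas and Servedio~\cite{DDS16} showed that there is a universal constant $c>0$ such that
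\begin{equation}\label{eq:robust}
K(a)\ge\frac1{\sqrt2}+c\,\tau(a).
\end{equation}
They used this to show that the Fourier weight of a Boolean halfspace on levels $0$ and $1$ exceeds $1/2$ by a universal constant. Eskenazis, Nayar and Tkocz~\cite{ENT24} proved \eqref{eq:robust} with $c=8\cdot10^{-5}$ and applied it to hyperplane projections of $\ell_p$ balls. Recently Fang and Wang~\cite{FW26} obtained $c=1/20$, and conjectured that the best constant is
\begin{equation}\label{eq:cstar}
c_*:=\frac{3/4-1/\sqrt2}{\sqrt{2-\sqrt2}}=0.05604\ldots
\end{equation}

The examples to keep in mind are the flat vectors
$$
u_m:=\frac{1}{\sqrt m}(e_1+\cdots+e_m),\qquad \tau_m:=\tau(u_m)=\sqrt{2-2\sqrt{2/m}}\qquad(2\le m\le n).
$$
The vector $u_2$ is Szarek's extremizer. For $u_4$ we have $K(u_4)=3/4$ and $\tau_4=\sqrt{2-\sqrt2}$, which explains \eqref{eq:cstar}. For every even $m$ we have $K(u_m)=F(m)$, where
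\begin{equation}\label{eq:defF}
F(s):=\frac{2}{\sqrt{\pi s}}\cdot\frac{\Gamma\left(\frac{s+1}{2}\right)}{\Gamma\left(\frac s2\right)}\qquad(s>0)
\end{equation}
is Haagerup's function. This function is increasing. As $m\to\infty$ we have $\tau_m\to\sqrt2$, while $F(m)$ tends to the Gaussian value
$$
\gamma:=\sqrt{2/\pi}=0.79788\ldots
$$

\medskip
\noindent{\bf Our stability results.} We prove the conjecture of Fang and Wang.

\begin{theorem}\label{thm:linear}
For every $n\ge2$ and $a\in S^{n-1}$,
$$
K(a)\ge\frac1{\sqrt2}+c_*\,\tau(a).
$$
Equality holds if and only if $a=u_2$ or $a=u_4$.
\end{theorem}

In fact $u_2$, $u_4$ and the Gaussian limit are the only obstructions to any convex stability estimate. Let $\Psi:[0,\sqrt2]\to\R$ be the function which is affine on $[0,\tau_4]$ and on $[\tau_4,\sqrt2]$, and which satisfies
$$
\Psi(0)=\frac1{\sqrt2},\qquad\Psi(\tau_4)=\frac34,\qquad\Psi(\sqrt2)=\gamma.
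$$
Its two slopes are $c_*$ and
\begin{equation}\label{eq:lambda}
\lambda:=\frac{\gamma-3/4}{\sqrt2-\tau_4}\in(0.073,\,0.074).
\end{equation}
Since $\lambda>c_*$, the function $\Psi$ is convex.

\begin{theorem}\label{thm:convex}
For every $n\ge 2$ and $a\in S^{n-1}$ we have $K(a)\ge\Psi(\tau(a))$. Moreover, $\Psi$ is the largest convex function on $[0,\sqrt2)$ with this property.
\end{theorem}

\medskip
\noindent{\bf Haagerup's estimate and the two largest coefficients.} Haagerup~\cite{Haa81} proved that
\begin{equation}\label{eq:haagerup}
K(a)\ge\sum_{j:\,a_j>0}a_j^2F\big(a_j^{-2}\big)\ge F\big(a_1^{-2}\big).
\end{equation}
By \eqref{eq:tau}, a stability estimate is a bound in terms of $a_1+a_2$. Our main inequality says that $a_1$ may be replaced in \eqref{eq:haagerup} by the smaller number $(a_1+a_2)/2$.

\begin{theorem}\label{thm:two}
If $a\in S^{n-1}$ and $a_1+a_2\le1$, then
\begin{equation}\label{eq:two}
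K(a)\ge F\left(\frac{4}{(a_1+a_2)^2}\right).
\end{equation}
Equality holds if and only if $a=u_m$ for an even integer $m\ge4$.
\end{theorem}

Consequently, for every even $m\ge4$ and every $n\ge m$, the vector $u_m$ is the unique minimizer of $K$ on $\{a\in S^{n-1}:\ \tau(a)\ge\tau_m\}$, up to signs and permutations.

The proof uses Haagerup's representation of $K(a)$ through the characteristic function $\prod_j\cos(a_jt)$. In \eqref{eq:haagerup} each factor is charged for all of its peaks away from the origin. This is accurate when the leading coefficients are comparable. It is wasteful when $a_1$ dominates, because the other factors then suppress the early peaks of $\cos(a_1t)$. In that case we use the sign of $\cos(a_1t)$ near the origin, and pay only for the peaks of the remaining factors.

\medskip
We close the introduction by comparing our results with~\cite{FW26}, which is the closest earlier work. Fang and Wang found the exact minimum of $K$ at each distance $\tau\le\tau_4=0.7653\ldots$, and also on a short interval to the right of $\tau_4$, ending at $0.7663\ldots$. In particular they proved Theorem~\ref{thm:linear} when $a_1+a_2\ge1$. We repeat their short argument for this range in Section~\ref{sec:stability}. The range $a_1+a_2<1$ was open. There they obtained the slope $1/20$ by combining \eqref{eq:haagerup} with a sixth moment estimate. They also conjectured the form of the minimizers for all $\tau\in(\tau_4,\tau_6]$. Theorem~\ref{thm:two} confirms this second conjecture at the endpoint $\tau_6$, but we do not determine the exact minimum at the intermediate distances.

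\section{Sharp stability estimates}\label{sec:stability}

In this section we deduce Theorems~\ref{thm:linear} and~\ref{thm:convex} from Theorem~\ref{thm:two}. It is convenient to reparametrize Haagerup's function by setting
$$
G(x):=F(1/x)\quad(x>0),\qquad G(0):=\gamma.
$$
Thus $G(1/4)=3/4$, and \eqref{eq:two} reads $K(a)\ge G(q^2/4)$, where $q=a_1+a_2$. We need the following facts, which are proved in Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:G}
The function $G$ is continuous, strictly decreasing and strictly convex on $[0,\infty)$. For every $q\in[0,1]$,
\begin{align}
G(q^2/4)&\ge\gamma\left(1-q^2/16\right),\label{eq:G0}\\
G(q^2/4)&\ge\tfrac34+0.045\left(1-q^2\right),\label{eq:G1}\\
G(q^2/4)&\le\gamma\left(1-0.06\,q^2\right).\label{eq:Gup}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Write $q=a_1+a_2$ and $\tau=\tau(a)$. By \eqref{eq:tau}, $q\ge1$ if and only if $\tau\le\tau_4$.

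Suppose first that $q\ge1$. Here we follow~\cite{FW26}. Let $S=\sum_{j\ge3}a_j\e_j$ and condition on whether $\e_1=\e_2$. Jensen's inequality and Szarek's inequality give
$$
K(a)=\frac12\E|q\e_1+S|+\frac12\E|(a_1-a_2)\e_1+S|
\ge\frac q2+\frac{\sqrt{1-2a_1a_2}}{2\sqrt2}\ge\frac q2+\frac{\sqrt{2-q^2}}4.
$$
Substituting $q=\sqrt2-\tau^2/\sqrt2$, we obtain
\begin{equation}\label{eq:near}
K(a)\ge\frac1{\sqrt2}+\frac{\sqrt{1-\tau^2/4}-\tau}{2\sqrt2}\cdot\tau.
\end{equation}
The fraction multiplying $\tau$ is strictly decreasing in $\tau$. It equals $c_*$ at $\tau=\tau_4$, since the right hand side of \eqref{eq:near} is $3/4$ when $q=1$. Hence $K(a)\ge\Psi(\tau)$, and the inequality is strict if $0<\tau<\tau_4$.

Next suppose that $3/5\le q\le1$. We have $\tau^2-\tau_4^2=\sqrt2(1-q)$ and $\tau+\tau_4\ge2\tau_4>1.53$. Therefore, by \eqref{eq:lambda},
$$
\Psi(\tau)=\frac34+\frac{\lambda\sqrt2\,(1-q)}{\tau+\tau_4}\le\frac34+0.069\,(1-q).
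$$
On the other hand, Theorem~\ref{thm:two} and \eqref{eq:G1} give
$$
K(a)\ge\frac34+0.045\,(1+q)(1-q)\ge\frac34+0.072\,(1-q).
$$

Finally suppose that $q\le3/5$. Since $\sqrt2-\tau=\sqrt2\,q/(\sqrt2+\tau)\ge q/2$, we have
$$
\Psi(\tau)=\gamma-\lambda(\sqrt2-\tau)\le\gamma-0.036\,q.
$$
Theorem~\ref{thm:two} and \eqref{eq:G0} give $K(a)\ge\gamma-\gamma q^2/16\ge\gamma-0.03\,q$. Thus $K(a)\ge\Psi(\tau)$ in all three cases.

To prove maximality, let $\Phi$ be a convex function on $[0,\sqrt2)$ such that $K(a)\ge\Phi(\tau(a))$ in all dimensions. Then $\Phi(\tau_m)\le F(m)$ for every even $m$. The cases $m=2,4$ and convexity show that $\Phi\le\Psi$ on $[0,\tau_4]$. For even $m>4$, the graph of $\Phi$ over $[\tau_4,\tau_m]$ lies below the segment from $(\tau_4,3/4)$ to $(\tau_m,F(m))$. Letting $m\to\infty$ gives $\Phi\le\Psi$ on $[\tau_4,\sqrt2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
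Since $\lambda>c_*$, we have $\Psi(\tau)\ge1/\sqrt2+c_*\tau$, with strict inequality for $\tau>\tau_4$. The asserted bound therefore follows from Theorem~\ref{thm:convex}. We saw after \eqref{eq:near} that it is also strict for $0<\tau(a)<\tau_4$. If $\tau(a)=0$ then $a=u_2$, and equality holds. If $\tau(a)=\tau_4$ then $a_1+a_2=1$, and by Theorem~\ref{thm:two} we have $K(a)=3/4$ exactly when $a=u_4$.
\end{proof}

Theorem~\ref{thm:convex} also gives the best constant for higher powers of the distance.

\begin{corollary}\label{coro:powers}
For $\alpha\ge1$, the largest constant $c_\alpha$ such that $K(a)\ge1/\sqrt2+c_\alpha\tau(a)^\alpha$ for all $n\ge 2$ and $a\in S^{n-1}$ is
$$
c_\alpha=\min\left\{\frac{3/4-1/\sqrt2}{(2-\sqrt2)^{\alpha/2}},\ \frac{\sqrt{2/\pi}-1/\sqrt2}{2^{\alpha/2}}\right\}.
$$
\end{corollary}

\begin{proof}
For $c\ge0$ the function $\tau\mapsto1/\sqrt2+c\tau^\alpha$ is convex. By Theorem~\ref{thm:convex} it is a valid lower bound if and only if it is at most $\Psi$. By convexity and continuity, this holds if and only if it is at most $\Psi$ at the three points $0$, $\tau_4$ and $\sqrt2$.
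\end{proof}

\section{The two largest coefficients}\label{sec:two}

We now prove Lemma~\ref{lem:G} and Theorem~\ref{thm:two}. Put
$$
\phi(t):=\prod_{j=1}^n\cos(a_jt).
$$
The formula $|x|=\frac2\pi\int_0^\infty(1-\cos(xt))t^{-2}dt$, applied to $\sum_ja_j\e_j$ and to a standard Gaussian variable, gives
\begin{equation}\label{eq:fourier}
K(a)=\frac2\pi\int_0^\infty\frac{1-\phi(t)}{t^2}\,dt,\qquad
\gamma=\frac2\pi\int_0^\infty\frac{1-e^{-t^2/2}}{t^2}\,dt.
\end{equation}
We shall also use Haagerup's identity~\cite{Haa81},
\begin{equation}\label{eq:Fint}
F(s)=\frac2\pi\int_0^\infty\frac{1-|\cos(t/\sqrt s)|^s}{t^2}\,dt\qquad(s>0),
\end{equation}
and the elementary bound
\begin{equation}\label{eq:cos}
0\le\cos x\le e^{-x^2/2}\qquad(0\le x\le\pi/2).
\end{equation}

\subsection{Analytic preliminaries: Haagerup's function and a tail integral}\label{sec:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
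The series for the logarithmic derivative of $\Gamma$, applied to \eqref{eq:defF}, gives
\begin{equation}\label{eq:logder}
\frac{F'(s)}{F(s)}=\sum_{k=0}^\infty\frac{(-1)^k}{s+k}-\frac1{2s}
=\int_0^\infty e^{-sx}\left(\frac1{1+e^{-x}}-\frac12\right)dx
=\frac12\int_0^\infty e^{-sx}\tanh\frac x2\,dx.
\end{equation}
By Stirling's formula, $F(s)\to\gamma$ as $s\to\infty$. Hence $G$ is continuous and strictly decreasing. Integrating \eqref{eq:logder} from $s$ to $\infty$, we find that
$$
F(s)=\gamma e^{-L(s)},\qquad\text{where}\qquad L(s):=\int_0^\infty e^{-sx}h(x)\,dx,\quad h(x):=\frac{\tanh(x/2)}{2x}.
$$
Since $\tanh$ is concave on $[0,\infty)$, the function $h$ decreases from $h(0^+)=1/4$. Integration by parts gives
$$
sL(s)=\frac14+\int_0^\infty e^{-sx}h'(x)\,dx.
$$
As $h'\le0$, it follows that $sL(s)\le1/4$ and $(sL(s))''\le0$. The first inequality gives $G(x)\ge\gamma e^{-x/4}\ge\gamma(1-x/4)$, which proves \eqref{eq:G0}. The second shows that $H(s):=sF(s)$ satisfies
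$$
H''(s)=F(s)\Big(sL'(s)^2-(sL(s))''\Big)>0.
$$
Since $G(x)=xH(1/x)$, we conclude that $G''(x)=x^{-3}H''(1/x)>0$ for $x>0$.

The remaining two bounds compare $G$ with a tangent and with a chord. By \eqref{eq:logder},
$$
G'(1/4)=-16F'(4)=-12\left(\frac56-\log2-\frac18\right).
$$
The tangent to $G$ at $1/4$ therefore gives
$$
G(q^2/4)\ge\frac34+\left(\frac{17}8-3\log2\right)(1-q^2).
$$
This implies \eqref{eq:G1}, because $\frac{17}8-3\log2=0.0455\ldots$. The chord over $[0,1/4]$ gives
$$
G(q^2/4)\le(1-q^2)\gamma+\frac34q^2=\gamma\left(1-\Big(1-\frac3{4\gamma}\Big)q^2\right).
$$
This implies \eqref{eq:Gup}, because $\frac3{4\gamma}=0.93998\ldots$.
\end{proof}

The next lemma bounds the total contribution of the peaks of $|\cos x|^s$ other than the one at the origin.

\begin{lemma}\label{lem:tail}
For every $s\ge1$,
$$
\int_{\pi/2}^\infty\frac{|\cos x|^s}{x^2}\,dx\le\frac13\sqrt{\frac{\pi}{2s-1}}.
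$$
\end{lemma}

\begin{proof}
By periodicity and symmetry, the integral equals $\int_0^{\pi/2}w(x)\cos^sx\,dx$, where
$$
w(x):=\sum_{k=1}^\infty\left(\frac1{(k\pi-x)^2}+\frac1{(k\pi+x)^2}\right).
$$
Fix $x\in[0,\pi/2]$ and put $y=x^2/\pi^2\le1/4$. Then
$$
w(x)=\sum_{k=1}^\infty\frac2{k^2\pi^2}\cdot\frac{1+y/k^2}{(1-y/k^2)^2}\le\frac13\cdot\frac{1+y}{(1-y)^2}.
$$
The product formula for the cosine gives $\cos x\le1-4y$. Since $(1+y)(1-4y)\le(1-y)^2$, we get $w(x)\cos x\le1/3$. The integral in the lemma is thus at most $\frac13I(s-1)$, where
$$
I(r):=\int_0^{\pi/2}\cos^rx\,dx.
$$

It remains to prove the Wallis-type bound $J(r):=(2r+1)I(r)^2\le\pi$ for $r\ge0$. From $I(r+2)=\frac{r+1}{r+2}I(r)$ we obtain
$$
\frac{J(r+2)}{J(r)}=\frac{(2r+5)(r+1)^2}{(2r+1)(r+2)^2}=\frac{2r^3+9r^2+12r+5}{2r^3+9r^2+12r+4}>1.
$$
By \eqref{eq:cos} we have $I(r)^2\le\pi/(2r)$ for $r>0$. Hence $J(r)\le\lim_{k\to\infty}J(r+2k)\le\pi$.
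\end{proof}

\subsection{Comparable coefficients vs.\ one dominant coefficient}

We prove two lower bounds for $K(a)$. The first is Haagerup's argument for \eqref{eq:haagerup}, followed by an application of the convexity of $G$.

\begin{lemma}\label{lem:balanced}
For every $a\in S^{n-1}$,
$$
K(a)\ge G\Big(\sum_{j=1}^na_j^4\Big).
$$
Equality holds if and only if $a=u_m$ for an even integer $m$.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_m$ be the nonzero coordinates of $a$. By the weighted arithmetic-geometric mean inequality,
$$
\phi(t)\le|\phi(t)|\le\sum_{j=1}^ma_j^2\,|\cos(a_jt)|^{1/a_j^2}.
$$
Using \eqref{eq:fourier}, \eqref{eq:Fint} and Jensen's inequality, we deduce that
$$
K(a)\ge\sum_{j=1}^ma_j^2\,G(a_j^2)\ge G\Big(\sum_{j=1}^ma_j^4\Big).
$$
Since $G$ is strictly convex, equality in the second step forces $a=u_m$. For this vector, equality in the first step holds if and only if $\cos^m(t/\sqrt m)\ge0$ for all $t$, that is, if and only if $m$ is even.
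\end{proof}

The second bound applies when $a_1$ is much larger than $a_2$. Its loss relative to the Gaussian value is of order $a_2^2$.

\begin{lemma}\label{lem:dominant}
Let $a\in S^{n-1}$ and $\sigma:=\sqrt{1-a_1^2}$. If $\sigma\ge1/3$ and $a_2\le\sigma a_1$, then
$$
K(a)\ge\gamma\left(1-\frac{a_2^2}{3\sqrt{\sigma^2-a_2^2/2}}\right).
$$
\end{lemma}

\begin{proof}
We may discard the zero coordinates of $a$. Note that $0<a_2\le\sigma$. Set
$$
t_0:=\frac\pi{2a_1},\qquad t_1:=\min\left\{\frac{3\pi}{2a_1},\frac\pi{2a_2}\right\},\qquad
A:=\int_{t_0}^\infty\frac{e^{-t^2/2}}{t^2}\,dt.
$$
The two hypotheses say exactly that $\sigma t_1\ge t_0$. In particular $t_1\ge t_0$.

On $[0,t_0]$ we have $\phi(t)\le e^{-t^2/2}$, by \eqref{eq:cos}. On $[t_0,t_1]$ the factor $\cos(a_1t)$ is nonpositive and all the other factors are nonnegative, so $\phi(t)\le0$. Hence \eqref{eq:fourier} gives
\begin{equation}\label{eq:split}
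\frac\pi2\big(K(a)-\gamma\big)=\int_0^\infty\frac{e^{-t^2/2}-\phi(t)}{t^2}\,dt\ge A-\int_{t_1}^\infty\frac{|\phi(t)|}{t^2}\,dt.
\end{equation}

For $j\ge2$ let $s_j:=\sigma^2/a_j^2\ge1$, so that $\sum_{j\ge2}1/s_j=1$. We bound $|\cos(a_1t)|$ by $1$, and apply the arithmetic-geometric mean inequality to the other factors:
\begin{equation}\label{eq:amgm}
|\phi(t)|\le\sum_{j\ge2}\frac1{s_j}\,|\cos(a_jt)|^{s_j}.
\end{equation}
Fix $j\ge2$ and note that $t_1\le\pi/(2a_j)$. By \eqref{eq:cos} and the inequality $\sigma t_1\ge t_0$,
\begin{equation}\label{eq:central}
\int_{t_1}^{\pi/(2a_j)}\frac{|\cos(a_jt)|^{s_j}}{t^2}\,dt
\le\int_{t_1}^\infty\frac{e^{-\sigma^2t^2/2}}{t^2}\,dt
=\sigma\int_{\sigma t_1}^\infty\frac{e^{-x^2/2}}{x^2}\,dx\le A.
\end{equation}
By Lemma~\ref{lem:tail} and the inequality $a_j\le a_2$,
\begin{equation}\label{eq:peaks}
\int_{\pi/(2a_j)}^\infty\frac{|\cos(a_jt)|^{s_j}}{t^2}\,dt
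\le\frac{a_j}3\sqrt{\frac\pi{2s_j-1}}
=\sqrt{\frac\pi2}\cdot\frac{a_j^2}{3\sqrt{\sigma^2-a_j^2/2}}
\le\sqrt{\frac\pi2}\cdot\frac{a_2^2}{3\sqrt{\sigma^2-a_2^2/2}}.
\end{equation}
Combining \eqref{eq:amgm}, \eqref{eq:central} and \eqref{eq:peaks}, we obtain
$$
\int_{t_1}^\infty\frac{|\phi(t)|}{t^2}\,dt\le A+\sqrt{\frac\pi2}\cdot\frac{a_2^2}{3\sqrt{\sigma^2-a_2^2/2}}.
$$
When this is substituted into \eqref{eq:split}, the term $A$ cancels and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Let $q=a_1+a_2\le1$. We must show that $K(a)\ge G(q^2/4)$. If $a_1\ge4/5$, then Jensen's inequality gives $K(a)\ge a_1>\gamma\ge G(q^2/4)$. So assume that $a_1<4/5$. We distinguish two cases, according to whether or not
\begin{equation}\label{eq:dichotomy}
4a_1^2q\le a_1+3a_2.
\end{equation}

\subsubsection*{Comparable coefficients}
Suppose that \eqref{eq:dichotomy} holds. Then
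$$
\sum_{j=1}^na_j^4\le a_1^4+a_2^2(1-a_1^2)=a_2^2+(a_1-a_2)\,a_1^2q
\le a_2^2+\frac{(a_1-a_2)(a_1+3a_2)}4=\frac{q^2}4.
$$
Since $G$ is decreasing, Lemma~\ref{lem:balanced} gives $K(a)\ge G(q^2/4)$. By the same lemma, equality is possible only if $a=u_m$ with $m$ even. In that case $m\ge4$, because $2/\sqrt m=q\le1$.

\subsubsection*{One dominant coefficient}
Suppose that \eqref{eq:dichotomy} fails. Write $a_2=\beta q$ and $a_1=(1-\beta)q$. Here $0<\beta\le1/2$, because $a_1<1$. Dividing by $q$, we get
\begin{equation}\label{eq:beta}
4(1-\beta)^2\ge4a_1^2>1+2\beta.
\end{equation}
In particular $a_1>1/2$. The left hand side of \eqref{eq:beta} decreases with $\beta$ and the right hand side increases. At $\beta=0.35$ they equal $1.69$ and $1.7$, respectively. Hence $\beta<0.35$.

We check the hypotheses of Lemma~\ref{lem:dominant}. Since $1/4<a_1^2<16/25$, we have $\sigma>3/5$ and
$$
\sigma a_1=\sqrt{a_1^2(1-a_1^2)}\ge\frac{\sqrt3}4>0.35>a_2.
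$$
So the lemma applies. To estimate its error term, note that $q\le1$ gives
$$
\sigma^2-\frac{a_2^2}2=1-q^2\left((1-\beta)^2+\frac{\beta^2}2\right)\ge2\beta-\frac32\beta^2.
$$
Consequently
$$
\frac{a_2^2}{3\sqrt{\sigma^2-a_2^2/2}}\le\frac{q^2}3\sqrt{\frac{\beta^3}{2-3\beta/2}}
\le\frac{q^2}3\sqrt{\frac{0.35^3}{1.475}}<0.057\,q^2.
$$
By Lemma~\ref{lem:dominant} and \eqref{eq:Gup},
$$
K(a)\ge\gamma\left(1-0.057\,q^2\right)>\gamma\left(1-0.06\,q^2\right)\ge G(q^2/4).
$$

This proves \eqref{eq:two}, and shows that equality can occur only at $u_m$ with $m\ge4$ even. For these vectors both sides of \eqref{eq:two} equal $F(m)$. \qed

\end{document}
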